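\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,tikz}
\usepackage[square]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\g}[1]{\textsf{#1}}
\newcommand{\hf}{\tfrac12}

\title{The straightening problem for windrose drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that F\'ary's theorem fails for windrose drawings, the planar drawings in which each edge runs into a prescribed quadrant. This answers a question of Angelini, Da Lozzo, Di Battista, Di Donato, Kindermann, Rote and Rutter. Deciding whether a given windrose drawing can be straightened turns out to be complete for the existential theory of the reals, whether or not the embedding must be kept, and straightening can require doubly exponential coordinates. Windrose drawings are string diagrams of double categories rotated by $\frac{\pi}{4}$. Our constructions have analogues in that setting: the obstruction is a pinwheel, and the reduction translates a circuit to a tiling.
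\end{abstract}

\section*{Introduction}

Every planar graph can be drawn with straight edges \citep{fary1948}. This remains true when the edges are required to flow upwards \citep{dibattista1988}, and even when the height of each vertex is fixed \citep{pach2004}. Windrose drawings, introduced by \citet{angelini2018}, impose a flow in both directions of the plane. Each edge is told to go north-east, north-west, south-west or south-east, and must be monotone in both coordinates. The definitions are recalled in Section~\ref{sec:windrose}.

\citet{angelini2018} showed that the existence of a windrose drawing is NP-hard to decide in general, but can be tested in polynomial time once the embedding is given. When a drawing exists, one bend per edge is enough. They constructed straight drawings for graphs whose blocks are edges or planar 3-trees, and showed that straight drawings can need exponential area. They left open whether every graph with a windrose drawing has a straight one, and we know of no later progress on this question. It should be distinguished from questions about bi-monotone drawings \citep{fulek2013,klemz2019}, where all the vertices are ordered along both axes. In a windrose graph, only adjacent vertices are compared by the constraints.

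We give a negative answer, with a graph on 15 vertices (Theorem~\ref{thm:counter}). We then show that recognizing the drawings which can be straightened is $\ER$-complete (Theorem~\ref{thm:main}), where $\ER$ is the class of problems that reduce in polynomial time to the existential theory of the reals. This class contains NP. So, for a fixed embedding, forbidding bends turns a polynomial problem into one as hard as solving systems of real polynomial inequalities. The lower bound on the area also rises from exponential to doubly exponential (Corollary~\ref{cor:area}).

Our view of windrose drawings comes from an idea of \citet{delpeuch2020}, who compares the string diagrams of double categories, which flow in two directions, with those of 2-categories, which flow in one. He passes from the former to the latter by a rotation of angle $\frac{\pi}{4}$. If the wires are drawn close to their axes, the rotated diagram is a windrose drawing:
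\begin{center}
\begin{tikzpicture}[scale=.9]
\draw[red,->] (-1,0)--(1,0); \draw[->] (0,1)--(0,-1);
\fill (0,0) circle (2pt);
\node at (2.3,0) {$\longmapsto$};
\begin{scope}[xshift=4.6cm]
\draw[gray,dashed] (-1,0)--(1,0) (0,-1)--(0,1);
\draw[red,->] (-.75,.75)--(.75,-.75); \draw[->] (.75,.75)--(-.75,-.75);
\fill (0,0) circle (2pt);
\end{scope}
\end{tikzpicture}
\end{center}
In the other direction, he turns a diagram with a single flow into a tiling, by gluing its generators one at a time on a staircase and padding with identities. The tilings so obtained can contain pinwheels, the patterns which prevent composition in double categories \citep{dawson1995}.

Our constructions resemble this work in two ways, although we use none of its theorems. In Section~\ref{sec:pinwheel}, we arrange three triangles in a pinwheel and find that straightness forces one vertical distance to exceed another. In Sections~\ref{sec:circuits} and~\ref{sec:translation}, we translate arithmetic circuits to tilings by gluing gates on a staircase, with the pinwheel supplying the constant $\frac12$. Section~\ref{sec:reverse} gives the reverse translation, from straight drawings to inputs accepted by the circuit, and Section~\ref{sec:problem} draws the consequences. Encoding numbers by positions which are passed on through inequalities is a standard method in $\ER$-hardness proofs; see for instance \citet{lubiw2022}.

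\section{Windrose drawings}\label{sec:windrose}

\begin{definition}
A \textbf{windrose graph} is a finite simple graph in which each ordered pair $uv$ of adjacent vertices is assigned one of the quadrants $\NE$, $\NW$, $\SW$, $\SE$, the pair $vu$ being assigned the opposite one. We say that $uv$ \textbf{points} to this quadrant. A \textbf{windrose drawing} is a planar drawing in which both coordinates vary strictly monotonically along each edge, in the directions given by its quadrant. It is \textbf{straight} if all its edges are line segments.
\end{definition}

In the figures, edges pointing $\SE$ or $\NW$ are red. They are the horizontal wires of the diagram before rotation. By the \textbf{embedding} of a drawing we mean the cyclic order of the edges around each vertex.

It is easier to describe drawings in which some edges are parallel to the axes.

\begin{definition}
A \textbf{skeleton} of a windrose graph is a planar drawing with straight edges in which each edge points into the closure of its quadrant.
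\end{definition}

\begin{lemma}\label{lem:perturb}
Any skeleton can be perturbed to a straight windrose drawing with the same embedding.
\end{lemma}

\begin{proof}
The horizontal edges form disjoint paths. Hence there is an integer function $f$ on the vertices which increases by one along each horizontal edge that should go up. Add $\varepsilon f$ to the ordinates, and treat the vertical edges and the abscissae likewise. For small $\varepsilon>0$, planarity, the embedding and the strict inequalities already satisfied are preserved.
\end{proof}

The following triangles are where straightness will matter.

\begin{definition}
A \textbf{mirror} is a triangle $(u,v,w)$ whose edges $uv$, $vw$ and $uw$ point to the same quadrant. We call $v$ its \textbf{tip}, $u$ and $w$ its \textbf{ends} and $uw$ its \textbf{chord}. In a drawing, its \textbf{box} is the axis-parallel rectangle with opposite corners $u$ and $w$, and its \textbf{$x$-ratio} is
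\[
\frac{x(v)-x(u)}{x(w)-x(u)}\in(0,1).
\]
Its \textbf{$y$-ratio} is defined similarly.
\end{definition}

For a straight mirror pointing $\NE$, the tip is below the chord exactly when the $y$-ratio is less than the $x$-ratio. The side on which the tip lies can be forced without fixing the embedding.

\begin{lemma}\label{lem:side}
In a straight windrose drawing, let $(u,v,w)$ be a mirror pointing $\NE$. Suppose that a path starts at $v$, has all its edges pointing $\SE$, and ends outside the box. Then $v$ is below the chord. The statements obtained by reflection in one or both axes also hold.
\end{lemma}

\begin{proof}
The tip is inside the box and not on the chord. The path stays below and to the right of $v$. So it avoids $u$ and $w$, and leaves the box through its bottom or right side, at a point below the chord. If $v$ were above the chord, the path would cross the chord.
\end{proof}

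\section{The pinwheel}\label{sec:pinwheel}

We consider three mirrors, each starting at the tip of the previous one and turned by a quarter turn.

\begin{definition}
The \textbf{pinwheel} $P$ has vertices $a_0,a_1,a_2,a_3,b_1,b_2,b_3,c,d$. It consists of the mirrors
\[
(a_0,a_1,b_1),\qquad (a_1,a_2,b_2),\qquad (a_2,a_3,b_3),
\]
pointing respectively $\NE$, $\SE$ and $\SW$, and of the edges
\[
b_3d,\ da_0,\ a_0c,\ ca_2,\ b_2b_1\ \text{ pointing }\NE,\qquad
a_1c,\ ca_3,\ da_3,\ b_3b_2\ \text{ pointing }\SE.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.29,yscale=.17]
\foreach \ang/\opa in {180/.25,0/1}{
\begin{scope}[rotate=\ang,opacity=\opa]
\fill[gray!25] (0,0)--(8,6)--(15,15)--cycle
 (8,6)--(12,4)--(14,-21)--(13,5)--cycle
 (12,4)--(10,-16)--(-16,-19)--(11,-18)--cycle;
\draw (0,0)--(8,6)--(15,15)--(0,0)
 (12,4)--(10,-16)--(-16,-19)--(11,-18)--(12,4)
 (15,15)--(14,-21)
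 (-16,-19)--(-15,-15)--(0,0)--(9,2)--(12,4);
\draw[red] (8,6)--(12,4)--(14,-21)--(13,5)--(8,6)--(9,2)--(10,-16)--(-15,-15)
 (-16,-19)--(14,-21);
\end{scope}}
\foreach \px/\py/\lab/\dir in {0/0/a_0/below,8/6/a_1/above right,12/4/a_2/right,
 10/-16/a_3/above left,15/15/b_1/right,14/-21/b_2/right,-16/-19/b_3/left,
 9/2/c/below left,-15/-15/d/left}
 \node[circle,fill,inner sep=1.2pt,label={\dir:$\lab$}] at (\px,\py) {};
\end{tikzpicture}
\caption{The pinwheel, with its mirrors shaded. Together with its image under a half turn, drawn faintly, it forms a windrose graph which has no straight drawing.}
\label{fig:counter}
\end{figure}

Following the edges, we see that every windrose drawing of $P$ orders the vertices as follows:
\begin{equation}\label{eq:orders}
\begin{aligned}
x:&\quad b_3<d<a_0<a_1<c<a_3<a_2<b_2<b_1,\\
y:&\quad b_2<b_3<a_3<d<a_0<c<a_2<a_1<b_1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pinwheel}
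In every straight windrose drawing of $P$,
\[
y(b_1)-y(a_0)>y(a_0)-y(d).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:orders}, the paths $a_1b_2$, $a_2b_3$ and $a_3ca_1$ end outside the boxes of the first, second and third mirror respectively. They point $\SE$, $\SW$ and $\NW$. By Lemma~\ref{lem:side}, the tips $a_1$ and $a_2$ are below their chords and $a_3$ is above its chord. Write $X(e)$ and $Y(e)$ for the width and height of an edge $e$. Comparing slopes in each mirror gives
\[
\frac{Y(a_1b_1)}{X(a_1b_1)}>\frac{Y(a_0a_1)}{X(a_0a_1)},\quad
\frac{Y(a_1a_2)}{X(a_1a_2)}>\frac{Y(a_2b_2)}{X(a_2b_2)},\quad
\frac{Y(a_3b_3)}{X(a_3b_3)}>\frac{Y(a_2a_3)}{X(a_2a_3)}.
\]
Multiplying these inequalities, we get
\[
\frac{Y(a_1b_1)}{Y(a_2a_3)}>
\frac{X(a_1b_1)}{X(a_2b_2)}\cdot
\frac{Y(a_2b_2)}{Y(a_3b_3)}\cdot
\frac{X(a_3b_3)}{X(a_0a_1)}\cdot
\frac{Y(a_0a_1)}{Y(a_1a_2)}\cdot
\frac{X(a_1a_2)}{X(a_2a_3)}.
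\]
In each factor on the right, \eqref{eq:orders} shows that the interval measured by the numerator contains the one measured by the denominator. So $Y(a_1b_1)>Y(a_2a_3)$. Using \eqref{eq:orders} again,
\[
y(b_1)-y(a_0)>Y(a_1b_1)>Y(a_2a_3)>y(a_0)-y(d).\qedhere
\]
\end{proof}

Two pinwheels can be made to contradict each other.

\begin{thm}\label{thm:counter}
There is a windrose graph on $15$ vertices which has a windrose drawing but no straight windrose drawing.
\end{thm}

\begin{proof}
Draw $P$ as in Figure~\ref{fig:counter}, with
\[
\begin{array}{lll}
a_0=(0,0),&a_1=(8,6),&a_2=(12,4),\\
a_3=(10,-16),&b_1=(15,15),&b_2=(14,-21),\\
b_3=(-16,-19),&c=(9,2),&d=(-15,-15).
\end{array}
\]
All edges are straight except for $a_1b_2$, bent at $(13,5)$, and $a_2b_3$, bent at $(11,-18)$. This is a windrose drawing. The path $d\,a_0\,b_1$ lies on the line $y=x$, and everything else lies strictly below this line. Let $P'$ be the image of this drawing under the half turn about the origin. It meets $P$ exactly in that path, with $a_0'=a_0$, $b_1'=d$ and $d'=b_1$. So the union is a windrose drawing of a graph with $15$ vertices.

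In a straight windrose drawing of this graph, Lemma~\ref{lem:pinwheel} applied to $P$ gives $y(b_1)-y(a_0)>y(a_0)-y(d)$. Applied to $P'$, after a half turn, it gives the reverse inequality.
\end{proof}

To compute with the pinwheel, we also need to know that Lemma~\ref{lem:pinwheel} is sharp.

\begin{lemma}\label{lem:sharp}
For each $r>1$ there is a skeleton of $P$ with $y(d)=-1$, $y(a_0)=0$ and $y(b_1)=r$, in which the horizontal half-lines going left from these three vertices meet nothing else. The embedding of the skeleton with these half-lines does not depend on $r$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $\delta=\varepsilon+3\varepsilon^2$, $K=2+1/\varepsilon$ and $L=\varepsilon+1/\varepsilon$. Put
\[
\begin{array}{lll}
a_0=(-1,0),&a_1=(0,\delta),&a_2=(\varepsilon,0),\\
a_3=(0,-1),&b_1=(L,r),&b_2=(L,-K),\\
b_3=(-1,-K),&c=(0,0),&d=(-1,-1).
\end{array}
\]
The nine edges outside the mirrors are then parallel to the axes. The tip $a_1$ is below its chord when $\delta(L+1)<r$. This holds for small $\varepsilon$, as $\delta(L+1)$ tends to $1$. The tip $a_2$ is below its chord since
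\[
\delta/\varepsilon=1+3\varepsilon>1+2\varepsilon=K/(L-\varepsilon).
\]
The tip $a_3$ is above its chord since $K-1>1/\varepsilon$. With the tips on these sides, the mirrors meet each other, the remaining edges and the three half-lines only at shared vertices, always in the same cyclic order.
\end{proof}

\section{Circuits}\label{sec:circuits}

We now describe the diagrams with a single flow that we are going to translate. Their wires carry numbers in $(0,1)$, and their gates compute by dividing intervals.

\begin{definition}\label{def:gates}
A \textbf{gate} has some \textbf{levels} and a list of \textbf{slots}, first its inputs and then its outputs. A slot is a triple of levels, called its bottom, tip and top. We use six gates:
\[
\begin{array}{l|l|l}
&\text{inputs}&\text{outputs}\\\hline
\g{id}&(0,h,1)&(0,h,1)\\
\g{half}&\text{none}&(0,h,1)\\
\g{test}&(0,h,1)&\text{none}\\
\g{mix}&(0,m,1)^*\ (0,p,m)\ (m,q,1)\ (p,h,q)&(0,h,1)\\
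\g{copy}&(0,h,1)\ (0,p,h)^*\ (h,q,1)^*&(0,p,m)\ (m,q,1)\ (0,m,1)^*\\
\g{var}&(0,h,1)^*&(p,h,q)^*\ (0,p,m)\ (m,q,1)\ (0,m,1)^*
\end{array}
\]
Some slots are \textbf{starred}. The levels $0$ and $1$ are \textbf{outer} and the others are \textbf{inner}. A choice of \textbf{heights} gives real values to the inner levels, subject to $0<p<h<q<1$ and $p<m<q$ for the levels present. The \textbf{ratio} of a slot $(i,j,k)$ is then $(j-i)/(k-i)$.
\end{definition}

We will use four properties, which can be read off the table.
\begin{itemize}
\item[(G1)] The tip of an input occurs in no earlier slot, and the tip of an output occurs in no later slot.
\item[(G2)] If a level occurs before and after a slot but not in it, then it lies below the bottom or above the top of that slot.
\item[(G3)] The only two levels whose order is not prescribed are $h$ and $m$. All the slots containing one of them precede all the slots containing the other.
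\item[(G4)] No inner level is the bottom or top of both an input and an output.
\end{itemize}

\begin{definition}
A \textbf{circuit} is an acyclic network of gates other than \g{id}, in which wires match the outputs bijectively with the inputs. Each starred input must be fed by a \g{half} gate, and each starred output must feed a \g{test} gate. The other \g{test} gates are called \textbf{final}.

Given a number $z\in(0,1)$ for each \g{var} gate, the wires receive \textbf{ideal values} as follows. Starred slots and outputs of \g{half} gates carry $\hf$. On unstarred slots, in the order listed, \g{var} outputs $z$ and $1-z$, \g{copy} sends $t$ to $t,t$, and \g{mix} sends $a,b,s$ to
\[
\mu(a,b,s)=\frac{(1-s)\,a+s\,(1+b)}{2}.
\]
The circuit \textbf{accepts} the given numbers if each final \g{test} gate receives a value greater than $\hf$.
\end{definition}

An \textbf{order type} on $n\ge3$ points prescribes a sign, $+$ or $-$, for each triple $i<j<k$. A \textbf{realization} is a list of points $(x_i,y_i)$ such that each of the determinants
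\[
D_{ijk}=y_i(x_k-x_j)+y_j(x_i-x_k)+y_k(x_j-x_i)
\]
is non-zero and has the prescribed sign.

\begin{lemma}\label{lem:circuit}
Given an order type on $n$ points, one can build in polynomial time a circuit with $O(n^3)$ gates which accepts exactly the realizations lying in $(0,1)^2$.
\end{lemma}

\begin{proof}
Use one \g{var} gate for each coordinate, followed by trees of \g{copy} gates to supply as many copies of its outputs as needed. We have
\[
\mu(1-y,y,x)=\hf+y(x-\hf),\qquad \mu(1-y,y,1-x)=\hf-y(x-\hf).
\]
The expression $\pm D_{ijk}$ is a sum of six terms of the form $\pm y(x-\hf)$. So six \g{mix} gates and two \g{half} gates give eight values whose deviations from $\hf$ add up to $\pm D_{ijk}$. Furthermore
\[
\mu(a,b,\hf)-\hf=\tfrac14\big((a-\hf)+(b-\hf)\big).
\]
Hence a balanced tree of seven more \g{mix} gates yields $\hf\pm D_{ijk}/64$. We choose the prescribed sign and send this value to a final \g{test} gate.
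\end{proof}

To lay out a circuit we need to pad it with identities.

\begin{definition}
List the gates of a circuit so that all wires go forwards. Just before each gate, insert one \g{id} gate on each of its input wires, in the order of the inputs. This is the \textbf{padded} circuit, and \g{id} gates preserve ideal values. Heights for its gates are \textbf{strict} if $h<\hf$ in each \g{half} gate, $h>\hf$ in each \g{test} gate, and each input has a smaller ratio than the output feeding it.
\end{definition}

\begin{lemma}\label{lem:strict}
If a circuit accepts some numbers, then the padded circuit has strict heights.
\end{lemma}

\begin{proof}
There are \emph{ideal heights}, for which the ratio of each slot is its ideal value. In \g{id}, \g{half} and \g{test}, take that value for $h$. In the other gates, take $m=\hf$ and
\[
\begin{array}{llll}
\g{mix}:&p=a/2,&h=\mu(a,b,s),&q=(1+b)/2,\\
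\g{copy}:&p=t/2,&h=t,&q=(1+t)/2,\\
\g{var}:&p=z/2,&h=\hf,&q=1-z/2.
\end{array}
\]

We deform them with a parameter $\eta\ge0$, treating the gates in order. In \g{half}, put $h=\hf-\eta$. In any other gate, go through the inputs in order. The bottom and top of each input have already been placed. Place its tip so that its ratio is $\eta$ less than the ratio of the output feeding it. In \g{copy} and \g{var}, put $m=\hf+3\eta$. In \g{var}, where we now have $h=\hf-3\eta$, put $p=z/2-5\eta$ and $q=1-z/2-5\eta$.

These heights are continuous in $\eta$ and ideal at $\eta=0$. So for small $\eta>0$ they are correctly ordered, and $h>\hf$ in each final \g{test} gate. A starred output has ratio $\hf+3\eta$ or $\hf+2\eta/(1-z)$, and both exceed $\hf+2\eta$. Only $2\eta$ is lost in the \g{id} and \g{test} gates that follow, so $h>\hf$ in the other \g{test} gates too.
\end{proof}

\section{Translation to windrose graphs}\label{sec:translation}

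We turn a padded circuit into a tiling, in which numbers travel upwards as $x$-ratios and rightwards as $y$-ratios. Mirrors convert one kind of ratio to the other.

First give each \g{half} gate an extra input $(0,h,1)$ and each \g{test} gate an extra output $(0,h,1)$. These \textbf{pinwheel slots} are not attached to wires. Both gates now have the slots of an \g{id} gate.

The tiling grows by gluing the gates one at a time along the diagonal. Each gate receives a new horizontal strip, its \textbf{row}, above all previous rows. Its outputs and its pinwheel slot receive, in the order listed, new vertical strips to the right of all previous ones. These are the \textbf{columns}. Any other input sits in the column of the output feeding it. Thanks to the \g{id} gates, the slots of each row appear from left to right in the order listed. A column holds either a single pinwheel slot or the two slots joined by a wire.

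\begin{definition}\label{def:picture}
Choose heights for all gates, with $h<\hf$ in \g{half} gates and $h>\hf$ in \g{test} gates, and choose $t_e\in(0,1)$ for each wire $e$. Place the levels of each gate in its row, at ordinates which are an increasing affine image of their heights. In the column of $e$, choose $x_0<x_1<x_2$ with $(x_1-x_0)/(x_2-x_0)=t_e$. The \textbf{picture} for these choices consists of the following.
\begin{itemize}
\item For each slot attached to a wire, a mirror $(u,v,w)$ pointing $\NE$. Its vertices have abscissae $x_0,x_1,x_2$ and lie on the bottom, tip and top of the slot.
\item For each pinwheel slot, a skeleton from Lemma~\ref{lem:sharp}. In a \g{half} gate it is reflected in the vertical axis, and we write $(u,v,w)=(d,a_0,b_1)$. In a \g{test} gate it is reflected in the horizontal axis, and we write $(u,v,w)=(b_1,a_0,d)$. We choose $r$ and rescale the axes so that the skeleton fits in its column and $u,v,w$ lie on the levels $0,h,1$. The row is taken tall enough to contain it.
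\item For each level, a horizontal \textbf{ray} through all the vertices $u,v,w$ assigned to it, from the first to the last. Going right, it points $\NE$ on outer levels and $\SE$ on inner levels.
\item For each wire, three vertical rays joining the corresponding vertices of its two mirrors. Going up, they point $\NE$ between ends and $\NW$ between tips.
\item For each input mirror, a \textbf{guard} edge pointing $\SE$, from $u$ to a new vertex on the vertical ray of $v$ slightly lower than $u$. For each output mirror, a guard edge pointing $\NW$, from $w$ to a new vertex on the vertical ray of $v$ slightly higher than $w$.
\end{itemize}
Every crossing of two rays is made a vertex. The pieces of a ray are edges which inherit its quadrant.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=.8]
\foreach \cx/\lo/\mi/\hi in {0/0/2/4,1.6/0/1/2,3.2/2/3/4}{
 \filldraw[fill=gray!25] (\cx,\lo)--(\cx+.72,\mi)--(\cx+1,\hi)--cycle;
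 \draw (\cx,\lo)--(\cx,-.6) (\cx+1,\hi)--(\cx+1,-.6);
 \draw[red] (\cx+.72,\mi)--(\cx+.72,-.6);}
\foreach \cx/\lo/\mi/\hi in {4.8/0/1/2,6.4/2/3/4,8/0/2/4}{
 \filldraw[fill=gray!25] (\cx,\lo)--(\cx+.28,\mi)--(\cx+1,\hi)--cycle;
 \draw (\cx,\lo)--(\cx,4.6) (\cx+1,\hi)--(\cx+1,4.6);
 \draw[red] (\cx+.28,\mi)--(\cx+.28,4.6);}
\draw (0,0)--(8,0) (1,4)--(9,4);
\draw[red] (.72,2)--(3.2,2) (2.32,1)--(5.08,1) (3.92,3)--(6.68,3) (5.8,2)--(8.28,2);
\node[above] at (1.5,2) {$h$}; \node[above] at (3.5,1) {$p$};
\node[above] at (5.4,3) {$q$}; \node[below] at (7.3,2) {$m$};
\end{tikzpicture}
\caption{The row of a \g{copy} gate, without its guards. Inputs arrive from below and outputs leave upwards.}
\label{fig:copy}
\end{figure}

\begin{lemma}\label{lem:graph}
The picture of a circuit $C$ defines a windrose graph $G(C)$ which does not depend on the choices in Definition~\ref{def:picture}. If $C$ has $N$ gates, then $G(C)$ has $O(N^2)$ vertices. One can compute in polynomial time a windrose drawing of $G(C)$ with at most one bend per edge. If $C$ accepts some numbers, then $G(C)$ has a straight windrose drawing with the same embedding as that drawing.
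\end{lemma}

\begin{proof}
By (G1) and (G2), the only rays entering the interior of the box of a slot mirror are the two rays of its tip. They leave the tip downwards and rightwards for an input, and upwards and leftwards for an output. Rays on the boundary of the box meet the mirror only at its ends. By Lemma~\ref{lem:sharp}, a pinwheel meets the rays only at $u,v,w$. A guard crosses nothing if its new vertex is close enough to the box.

By (G3), any two horizontal rays which meet a common column have a prescribed vertical order. The vertical rays also have a prescribed order. So the pairs of rays which cross, and the order of the crossings along each ray, do not depend on the choices. This defines $G(C)$. As there are $O(N)$ rays, there are $O(N^2)$ vertices.

Take $p=\frac14$, $h=m=\hf$ and $q=\frac34$, except that $h=\frac13$ in \g{half} gates and $h=\frac23$ in \g{test} gates. Take all $t_e=\hf$. Bend the chord of each input mirror at a point near the upper left corner of its box, and the chord of each output mirror near the lower right corner. The chords then avoid the rays of the tips, and the picture is planar. Viewing the bends as vertices, Lemma~\ref{lem:perturb} turns it into a windrose drawing. All these coordinates can be taken on a grid of polynomial size.

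If $C$ accepts some numbers, take the strict heights of Lemma~\ref{lem:strict}. Choose each $t_e$ strictly between the ratios of the two slots joined by $e$. Each input mirror then has its $y$-ratio less than its $x$-ratio, so its straight chord passes above its tip. Likewise the straight chord of each output mirror passes below its tip. The picture is therefore a skeleton with the same embedding as before, and we apply Lemma~\ref{lem:perturb}.
\end{proof}

\section{Reverse translation}\label{sec:reverse}

We now fix an arbitrary straight windrose drawing of $G(C)$, with any embedding, and extract from it numbers accepted by $C$. The rays need not be straight or close to the axes any more, but they are still monotone paths.

\begin{definition}
The \textbf{value} of a wire, and of the two slots it joins, is the $x$-ratio of the mirror of its output slot. The value of a pinwheel slot is $\hf$.
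\end{definition}

\begin{lemma}\label{lem:slots}
In each gate one can choose a number $H_l$ for each level $l$, with $H_0<H_1$, such that the following holds for every slot $(i,j,k)$ and every $t\in(0,1)$.
\begin{itemize}
\item If the slot is an input of value at most $t$, then $H_j<(1-t)H_i+tH_k$.
\item If the slot is an output of value at least $t$, then $H_j>(1-t)H_i+tH_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a wire of value $\tau$, from an output mirror $(u,v,w)$ to an input mirror $(u',v',w')$. The vertical rays give $x(u)<x(u')$, $x(v')<x(v)$ and $x(w)<x(w')$. Hence
\[
x(v')<x(v)=(1-\tau)x(u)+\tau x(w)<(1-\tau)x(u')+\tau x(w'),
\]
so the $x$-ratio of the input mirror is less than $\tau$. The vertical ray of $v'$ leads, by edges pointing $\SE$, to a guard vertex lower than $u'$. By Lemma~\ref{lem:side}, $v'$ is below its chord, so the $y$-ratio of the input mirror is also less than $\tau$. In the same way $v$ is above its chord, so the $y$-ratio of the output mirror is greater than $\tau$. Lemma~\ref{lem:pinwheel} gives the same conclusions for pinwheel slots, with $\tau=\hf$. Thus, for any slot with vertices $u,v,w$,
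\begin{equation}\label{eq:slot}
\begin{aligned}
y(v)&<(1-t)y(u)+t\,y(w)&&\text{for an input of value at most }t,\\
y(v)&>(1-t)y(u)+t\,y(w)&&\text{for an output of value at least }t.
\end{aligned}
\end{equation}

Call a vertex \emph{high} if it is the vertex $v$ of an input, or the vertex $u$ or $w$ of an output. Call the other vertices $u,v,w$ \emph{low}. On an outer level the low vertices precede the high ones, and the ray ascends. On an inner level the high vertices precede the low ones, by (G1) and (G4), and the ray descends. So we can choose $H_l$ above all the low vertices and below all the high vertices of level $l$. Replacing ordinates by these numbers in \eqref{eq:slot} gives the two inequalities.

Finally, an input $(i,j,k)$ satisfies $H_j<y(v)<y(w)<H_k$, and an output satisfies $H_i<y(u)<y(v)<H_j$. This gives $H_0<H_h<H_1$ in \g{id}, \g{half} and \g{test}. It gives $H_0<H_h<H_q<H_1$ in \g{mix}, and $H_0<H_p<H_h<H_1$ in \g{copy} and \g{var}.
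\end{proof}

\begin{lemma}\label{lem:sound}
For each \g{var} gate, let $z$ be the value of its first unstarred output. Then $C$ accepts these numbers.
\end{lemma}

\begin{proof}
In each gate, normalize the numbers of Lemma~\ref{lem:slots} so that $H_0=0$ and $H_1=1$, and write $p$ for $H_p$, and so on.

In an \g{id}, \g{half} or \g{test} gate, the number $h$ lies above the output value and below the input value. So values decrease through \g{id} gates, the output of a \g{half} gate is less than $\hf$, and the input of a \g{test} gate is greater than $\hf$. Hence starred inputs have values less than $\hf$ and starred outputs have values greater than $\hf$. In particular $m<\hf$ in \g{mix}, and $m>\hf$ in \g{copy} and \g{var}.

We show by induction that each wire has at most its ideal value, apart from the wires on the way from a starred output to its \g{test} gate. We have just dealt with \g{id} and \g{half}. For the other gates, let $c$ and $c'$ denote the values of the unstarred outputs.

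In a \g{mix} gate with ideal inputs $a,b,s$, we have $p<am<a/2$ and $q<(1-b)m+b<(1+b)/2$. Therefore
\[
c<h<(1-s)p+sq<\mu(a,b,s).
\]

In both \g{copy} and \g{var}, the unstarred outputs give
\[
p>cm>c/2,\qquad q>(1-c')m+c'>(1+c')/2.
\]
In a \g{copy} gate with ideal input $t$, the inputs give $h<t$, $p<h/2$ and $q<(1+h)/2$. Hence $c<t$ and $c'<t$. In a \g{var} gate, the input gives $h<\hf$ and the first starred output gives $h>(p+q)/2$. Hence $1>p+q>(1+c+c')/2$. As $c=z$, we obtain $c'<1-z$.

Each final \g{test} gate receives a value greater than $\hf$, so its ideal input is greater than $\hf$ as well.
\end{proof}

\section{Straightening problem}\label{sec:problem}

The two translations together determine the complexity of straightening.

\begin{thm}\label{thm:main}
Given a windrose graph and a windrose drawing of it with at most one bend per edge, it is $\ER$-complete to decide whether the graph has a straight windrose drawing. The same holds if the straight drawing is required to have the embedding of the given one.
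\end{thm}

\begin{proof}
Take the coordinates of the vertices as unknowns. The quadrants, the absence of crossings and the cyclic orders are expressed by a Boolean combination of polynomially many inequalities of degree at most two. So both problems are in $\ER$.

Deciding whether an order type has a realization is $\ER$-complete \citep{mnev1988,shor1991}; see \citet{matousek2014} for an exposition. Given an order type, build the circuit $C$ of Lemma~\ref{lem:circuit}, then the graph $G(C)$ and the drawing of Lemma~\ref{lem:graph}. If there is a realization, we can translate and scale it into $(0,1)^2$. Then $C$ accepts it, and by Lemma~\ref{lem:graph} there is a straight windrose drawing with the given embedding. Conversely, by Lemma~\ref{lem:sound}, any straight windrose drawing yields numbers accepted by $C$, hence a realization.
\end{proof}

\begin{corollary}\label{cor:area}
There are a constant $\gamma>0$ and arbitrarily large windrose graphs with the following property. The graph has a straight windrose drawing, but any such drawing with vertices in $\{0,\dots,M\}^2$ has $M\ge2^{2^{\gamma N^{1/6}}}$, where $N$ is the number of vertices.
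\end{corollary}

\begin{proof}
\citet{goodman1989} constructed realizable order types on $n$ points, for arbitrarily large $n$, whose integer realizations all need a grid of side at least $2^{2^{\kappa n}}$, where $\kappa>0$ is a constant. The corresponding graph $G(C)$ has $N=O(n^6)$ vertices and a straight windrose drawing. From such a drawing in $\{0,\dots,M\}^2$, Lemma~\ref{lem:sound} produces a realization whose $2n$ coordinates are $x$-ratios. These are fractions in $(0,1)$ with denominators at most $M$. Clearing denominators gives $M^{2n}\ge2^{2^{\kappa n}}$, and the bound follows for large $n$.
\end{proof}

\section{Conclusion}

With one direction of flow, straightness costs nothing. With two, it adds metric constraints which are rich enough to encode any order type. Disjoint copies of the graph of Theorem~\ref{thm:counter} need one bend for every $15$ vertices. So the linear number of bends used by \citet{angelini2018} is optimal up to a constant factor.

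The graphs of Theorem~\ref{thm:main} are not triangulated. Adding edges to them could destroy their straight drawings, and our proof does not determine the complexity of the problem for triangulations. We have also not tried to find the smallest counterexample.

Finally, the comparison with double categories suggests a question. Our obstruction to straightening has the shape of a pinwheel, like the obstruction to composition studied by \citet{dawson1995}, but we have not proved any formal relation between the two. We do not know whether every windrose graph obtained by rotating a binary composable diagram has a straight drawing.

\end{document}
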